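\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The extremal Klein bottle and a flat one]{The extremal Klein
bottle via comparison with a flat metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobson, Nadirashvili and Polterovich found a metric of revolution on
a Klein bottle which is extremal for the first eigenvalue of the
Laplacian. We give a short proof of their theorem. The metric has five
explicit eigenfunctions with eigenvalue $2$. A crude comparison with a
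flat Klein bottle shows that it has at most five positive eigenvalues
below $14/5$. This determines the first eigenvalue and its multiplicity
at once. The proof uses no oscillation theory, no nodal domain or
multiplicity theorems, and no elliptic functions.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Extremal metrics}
Let $g$ be a Riemannian metric on a closed connected surface, and let
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\dots$$
be the eigenvalues of its Laplacian $\Delta$, repeated according to
multiplicity. The search for the largest value of $\lambda_1$ among
metrics of a given area goes back to \cite{H}, \cite{LY}. It leads to
the following notion of a critical point.

\begin{defn}\label{def} {\rm (see \cite{N}, \cite{ESI}).}
We call $g_0$ {\em extremal} for the first eigenvalue if
$\lambda_1(g_t)\le\lambda_1(g_0)+o(t)$ as $t\to0$ whenever $g_t$ is an
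analytic family of metrics of constant area passing through $g_0$ at
$t=0$.
\end{defn}

\subsection{The theorem of Jakobson, Nadirashvili and Polterovich}
Our aim is to give a simple proof of the main result of \cite{JNP}.

\begin{theorem}\label{Klein}
On the Klein bottle $\KK$ consider the metric
\begin{equation}\label{g0}
g_0=\frac{9+(1+8\cos^2 v)^2}{1+8\cos^2 v}
\left(du^2+\frac{dv^2}{1+8\cos^2 v}\right),
\end{equation}
where $0\le u<\pi/2$, $0\le v<\pi$. Then:
\begin{itemize}
\item[(i)] $\lambda_1(g_0)=2$, and this eigenvalue has multiplicity $5$;
\item[(ii)] a basis of the first eigenspace gives a minimal isometric
embedding of $(\KK,g_0)$ into the unit sphere $\Sph^4$;
\item[(iii)] $g_0$ is extremal for the first eigenvalue;
\item[(iv)] $\lambda_1(g_0)\area(\KK,g_0)=12\pi E(2\sqrt2/3)$, where
$$E(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2v}\,dv.$$
\end{itemize}
\end{theorem}

The sides of the rectangle are glued as in \cite{JNP}; we spell this
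out in section \ref{prelim}. Theorem \ref{Klein} is proved in sections
2 and 3. It is also known that $g_0$ is the only extremal metric on
$\KK$ up to scaling \cite{EGJ}, and that it is a global maximizer (see
\cite{CKM}). We neither use nor reprove these two facts.

\subsection{Earlier proofs}
The main difficulty is to show that the known eigenfunctions are the
{\em first} ones. In \cite{JNP} this is done by separating variables,
applying Courant's theorem, and treating three Sturm--Liouville
problems with the oscillation theorems of Haupt and Sturm. The same
argument is invoked in \cite{EGJ}. The proof in \cite{JNP} also relies
on Nadirashvili's multiplicity bound and on the extremality criterion
of \cite{ESI}. The metric constructed there is identified with
\eqref{g0} by means of the results of \cite{FP}, or by a computation
with Weierstrass functions.

Lapointe \cite{Lap} found the rank of the eigenvalue $2$ on all bipolar
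Lawson surfaces, using Haupt's theorem and the coexistence theory for
Ince's equation. Penskoi \cite{Pen} obtained the surface in a
trigonometric parametrization, as the member $T_{1,0,2}$ of a
three-parameter family whose spectra he studied through the Lam\'e
equation. He identified it with $(\KK,g_0)$ by the uniqueness theorem
of \cite{EGJ}. Later Causley \cite{Cau} gave a direct isometry in terms
of Jacobi functions.

\subsection{Comparison with a flat metric}
We replace all of this spectral analysis by one estimate, which has
plenty of room to spare.

\begin{prop}\label{gap}
$\lambda_6(g_0)\ge 14/5$.
\end{prop}

Its proof uses only the bounds $3\le3+\sin^2\theta\le4$, Fourier series
and the min-max principle. Once five independent eigenfunctions with
eigenvalue $2$ are written down, no room is left for any other
eigenvalue in $(0,2]$.

Comparing eigenvalues by min-max is of course standard. What appears to
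be new is the observation that it suffices here. The remaining
ingredients are known, and we verify them directly. The embedding
\eqref{Phi} is that of \cite{JNP}, in the form given in \cite{Pen}. The
substitution of section \ref{prelim} is a geometric form of Landen's
transformation. Section \ref{extremal} uses coordinate functions as
test functions in the manner of \cite{H}, \cite{LY}, and reproves the
case of the criterion of \cite{ESI} that we need. For a different use
of Fourier series on flat Klein bottles, to bound the Willmore energy,
see \cite{NW}.

\subsection{Relation to Lawson's torus}
The same coordinates give a quick proof of the second theorem of
\cite{JNP}. We include it in section 4; it is not needed for Theorem
\ref{Klein}.

\begin{theorem}\label{bipolar}
The embedded surface of Theorem \ref{Klein} is congruent to the bipolar
surface of Lawson's torus $\tau_{3,1}$.
\end{theorem}

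\section{Five eigenfunctions of the metric $g_0$}

\subsection{Preliminaries}\label{prelim}
As $v$ runs over $[0,\pi]$, the point $z=1+2e^{2iv}$ goes once around
the circle $|z-1|=2$, which encloses the origin. Write
\begin{equation}\label{polar}
z=-ire^{i\theta},\qquad r^2=|z|^2=1+8\cos^2v,\qquad r>0,
\end{equation}
with $\theta(v)$ smooth and $\theta(0)=\pi/2$. Then
$\theta(v+\pi)=\theta(v)+2\pi$. Throughout the paper we put
$$
x=2u,\quad s=\sin\theta,\quad c=\cos\theta,\quad
\rho=\sqrt{3+s^2},\quad f=\rho^2+s^2.
$$
Since $\re z=rs$, the equation of the circle reads $r^2-2rs=3$. Also,
$dz/dv=2i(z-1)$. Therefore
\begin{equation}\label{subst}
r=\rho+s,\qquad \frac3r=\rho-s,\qquad
\frac{d\theta}{dv}=\im\frac{2i(z-1)}{z}
=2\left(1-\frac sr\right)=\frac{2\rho}{r}.
\end{equation}
In particular, $v\mapsto\theta$ is a diffeomorphism of $\RR$, and
$r^2+9/r^2=2f$. The metric \eqref{g0} equals
$(r^2+9/r^2)(du^2+dv^2/r^2)$, so
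\begin{equation}\label{metric}
g_0=\frac f2\left(dx^2+\frac{d\theta^2}{\rho^2}\right).
\end{equation}

The Klein bottle $\KK$ is the quotient of the plane by the group $G$
generated by
$$
(x,\theta)\mapsto(x+\pi,-\theta),\qquad
(x,\theta)\mapsto(x,\theta+2\pi).
$$
This group preserves \eqref{metric}, and the rectangle in Theorem
\ref{Klein} is a fundamental domain for it. This is the Klein bottle of
\cite[sections 2.1 and 3.2]{JNP}, where the coordinate
$y=\int_0^\theta d\theta/\rho$ is used. Setting
$D=\rho\,\partial_\theta=\partial_y$, we have
\begin{equation}\label{Lap}
\Delta=-\frac2f\,(\partial_x^2+D^2),\qquad
dA=\frac{f}{2\rho}\,dx\,d\theta.
\end{equation}

\smallskip

\noindent{\bf Remark.} The gluing matters: it is not
$(u,v)\mapsto(u+\pi/2,-v)$. On that other Klein bottle $\sin\theta$ is
a well-defined function of mean zero, and by \eqref{ode} below its
Rayleigh quotient is less than $2$.

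\subsection{The minimal embedding}
Define a $G$-invariant map into $\RR\times\CC^2=\RR^5$ by
\begin{equation}\label{Phi}
\Phi(x,\theta)=\frac1{\sqrt8}
\left(\sqrt5\,c,\ 2s\,e^{ix},\ \rho\,e^{2ix}\right).
\end{equation}
Its five real components are linearly independent, as one sees from
their dependence on $x$.

\begin{prop}\label{embed}
The map $\Phi$ satisfies $\Delta\Phi=2\Phi$ and is a minimal isometric
embedding of $(\KK,g_0)$ into $\Sph^4$.
\end{prop}

\noindent{\bf Proof.} We have $Dc=-\rho s$, $Ds=\rho c$, $D\rho=sc$.
Differentiating once more gives
\begin{equation}\label{ode}
D^2c=-fc,\qquad D^2s=(1-f)s,\qquad D^2\rho=(4-f)\rho.
\end{equation}
Hence $(\partial_x^2+D^2)\Phi=-f\Phi$, that is, $\Delta\Phi=2\Phi$.
Next, $\langle\Phi_x,D\Phi\rangle=0$ and, using $\rho^2+c^2=4$,
\begin{align*}
8|\Phi|^2&=5c^2+4s^2+\rho^2=8,\\
8|\Phi_x|^2&=4s^2+4\rho^2=4f,\\
8|D\Phi|^2&=5\rho^2s^2+4\rho^2c^2+s^2c^2=4\rho^2+s^2(\rho^2+c^2)=4f.
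\end{align*}
By \eqref{metric}, $\Phi$ is an isometric immersion into $\Sph^4$. Its
mean curvature vector in $\RR^5$ is $-\frac12\Delta\Phi=-\Phi$. This
vector is normal to the sphere, so the immersion is minimal (cf.
\cite{T}).

Suppose that $\Phi(x,\theta)=\Phi(x',\theta')$. Since $\rho>0$, the
last entry of \eqref{Phi} gives $x'\equiv x\pmod\pi$. After applying an
element of $G$ we may assume that $x'=x$. The first two entries then
give $\theta'\equiv\theta\pmod{2\pi}$. So $\Phi$ is injective on the
compact surface $\KK$, and hence is an embedding. \qed

\section{Proof of Theorem \ref{Klein}}

\subsection{Why is there no smaller eigenvalue?}
We first prove Proposition \ref{gap}. Consider the flat metric
$h=dx^2+d\theta^2/3$ on $\KK$. By Fourier expansion, a complete system
of its eigenfunctions is
$$
e^{ikx}\cos n\theta\quad(k\text{ even},\ n\ge0),\qquad
e^{ikx}\sin n\theta\quad(k\text{ odd},\ n\ge1),
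$$
with eigenvalues $k^2+3n^2$. Exactly six of them have eigenvalue less
than $7$, namely
$$1,\qquad \cos\theta,\qquad e^{\pm ix}\sin\theta,\qquad e^{\pm2ix}.$$
Thus $\lambda_6(h)\ge7$.

Since $\sqrt3\le\rho\le2$, we have
$$
\frac1\rho\ge\frac12,\qquad \rho\ge\frac32,\qquad
\frac f{2\rho}=\rho-\frac3{2\rho}\le\frac54 .
$$
Therefore the Rayleigh quotients of any smooth real function
$F\not\equiv0$ on $\KK$ satisfy
$$
R_{g_0}(F)=
\frac{\int(\rho^{-1}F_x^2+\rho F_\theta^2)\,dx\,d\theta}
{\int\frac f{2\rho}F^2\,dx\,d\theta}
\ge\frac{\frac12\int(F_x^2+3F_\theta^2)\,dx\,d\theta}
{\frac54\int F^2\,dx\,d\theta}=\frac25\,R_h(F).
$$
By the min-max principle, $\lambda_6(g)=\inf_V\max_{F\in V\setminus\{0\}}R_g(F)$,
where $V$ ranges over the seven-dimensional spaces of smooth functions.
Hence $\lambda_6(g_0)\ge\frac25\lambda_6(h)\ge\frac{14}5$. This proves
Proposition \ref{gap}. \qed

\smallskip

It follows that $g_0$ has at most five eigenvalues in $(0,2]$, counted
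with multiplicity. By Proposition \ref{embed}, the eigenvalue $2$
occurs at least five times. So
$$\lambda_1(g_0)=\dots=\lambda_5(g_0)=2<\lambda_6(g_0),$$
and the components of $\Phi$ form a basis of the first eigenspace.
Together with Proposition \ref{embed}, this gives (i) and (ii).

\subsection{Extremality}\label{extremal}
Let $g_t$ be a smooth family of metrics of constant area $A$ passing
through $g_0$, with area elements $dA_t$. Put
$m_t=A^{-1}\int\Phi\,dA_t\in\RR^5$. Since $\Delta\Phi=2\Phi$, we have
$m_0=0$, and so $m_t=O(t)$. The components of $\Phi-m_t$ have mean zero
with respect to $g_t$. Using them as test functions and summing, we get
from $|\Phi|=1$ that
$$
\lambda_1(g_t)\,A\,(1-|m_t|^2)\le\int_\KK|d\Phi|_{g_t}^2\,dA_t .
$$
Let $\alpha^2,\beta^2$, with $\alpha,\beta>0$, be the eigenvalues of
$g_t$ relative to $g_0$ at a point. They are $1+O(t)$, uniformly on
$\KK$. As $\Phi$ is isometric for $g_0$,
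$$
|d\Phi|^2_{g_t}\,dA_t
=\left(\frac1{\alpha^2}+\frac1{\beta^2}\right)\alpha\beta\,dA_0
=\left(2+\frac{(\alpha-\beta)^2}{\alpha\beta}\right)dA_0 .
$$
Consequently $\lambda_1(g_t)\le2+O(t^2)=\lambda_1(g_0)+O(t^2)$. This is
stronger than Definition \ref{def} requires, and (iii) follows.

\subsection{The area and the end of the proof}
By \eqref{subst}, $f=r^2-2\rho s$ and $d\theta=2\rho\,dv/r$. The
integral of $s=\sin\theta$ over a period vanishes, so \eqref{Lap} gives
$$
\area(\KK,g_0)=\pi\int_0^{2\pi}\left(\frac{r^2}{2\rho}-s\right)d\theta
=\pi\int_0^\pi r\,dv .
$$
Since $r=3\sqrt{1-\frac89\sin^2v}$, the area equals
$6\pi E(2\sqrt2/3)$. Multiplying by $\lambda_1(g_0)=2$ we obtain (iv).
Theorem \ref{Klein} is proved. \qed

\section{The bipolar surface}

\subsection{Lawson's construction}
Put $C=\cos v$ and $S=\sin v$. Lawson's torus
$\tau_{3,1}\subset\Sph^3\subset\CC^2$ and its unit normal in $\Sph^3$
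are
$$
p=(Ce^{3iu},\,Se^{iu}),\qquad
q=\frac ir\,(Se^{3iu},\,-3Ce^{iu}),
$$
where $r^2=9C^2+S^2$ as in \eqref{polar}. The bipolar surface is by
definition the image of $p\wedge q$ in $\wedge^2\RR^4$ (see
\cite{Law}). The computation below is a version of the one in
\cite[section 3.1]{Lap}.

\subsection{Proof of Theorem \ref{bipolar}}
We identify $\wedge^2\RR^4$ with $\RR^2\times\CC^2$ by the map
$$
p\wedge q\mapsto\left(\im\bar p_1q_1,\ \im\bar p_2q_2,\
\frac{p_1\bar q_2-q_1\bar p_2}{\sqrt2},\
\frac{p_1q_2-q_1p_2}{\sqrt2}\right).
$$
It takes the standard basis to an orthonormal one, so it is an
isometry. By \eqref{polar} and \eqref{subst},
$$
rc=-4CS,\qquad rs=3C^2-S^2,\qquad r\rho=r^2-rs=2(3C^2+S^2).
$$
Hence for Lawson's torus $p\wedge q$ becomes
\begin{multline*}
\frac1r\left(CS,\ -3CS,\ \frac{i(3C^2-S^2)e^{2iu}}{\sqrt2},\
-\frac{i(3C^2+S^2)e^{4iu}}{\sqrt2}\right)\\
=\left(-\frac c4,\ \frac{3c}4,\ \frac{is\,e^{ix}}{\sqrt2},\
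-\frac{i\rho\,e^{2ix}}{\sqrt8}\right).
\end{multline*}
This is $\Phi$ followed by the linear isometric inclusion
$$(a,w_1,w_2)\mapsto(-a/\sqrt{10},\ 3a/\sqrt{10},\ iw_1,\ -iw_2)$$
of $\RR^5$ into $\RR^6$. \qed

\end{document}
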